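\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\LLL}{{\mathscr L}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\TTT}{{\mathscr T}}
\newcommand{\GGG}{{\mathscr G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Fix}{Fix}

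\begin{document}

\title[The Ehrhart polynomial on Hecke orbits]{The distribution of the
Ehrhart polynomial on Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a lattice simplex, or more generally a simple lattice
polytope without parallel faces. We find the limiting distribution of
the Ehrhart polynomial of $P$ with respect to a random superlattice of
coindex $N$, as $N$ tends to infinity in a set of density one: after
normalization, the coefficients of even codegree become independent
Cauchy variables. We also show that Dedekind sums of any even rank
obey a Cauchy law on all large Hecke orbits, with scale given by the
volume of a permutohedron.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $P$ be an $n$-dimensional polytope with vertices in a lattice $L$
of $V=\RR^n$. Any superlattice $M\supset L$ makes $P$ into a lattice
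polytope $P_M$, with Ehrhart polynomial
\[
\#(tP\cap M)=\sum_{l=0}^n c_l(P_M)\,t^l .
\]
Write $\Vol_l(P_M)$ for the total volume of the $l$-dimensional faces,
measured with respect to $M$. Gunnells and Rodriguez Villegas
\cite{grv} asked how the Ehrhart polynomial varies with $M$. They
showed that $c_l$ is an eigenfunction of the Hecke operators, with the
same eigenvalues as $\Vol_l$, and used this to compute averages. For
instance, if $l\le n-2$, the mean of $c_l(P_M)$ over the superlattices
of prime coindex $p$ tends to $c_l(P)$ as $p\to\infty$. Alfes,
Maglione, and Voll \cite{amv} have since treated other families.

These results concern the first moment, and say little about an
individual $M$. In this paper we determine the distribution.

\subsection{}\label{ss:typical}
Let $M$ be uniformly distributed among the superlattices of coindex
$N$. Some coefficients need no discussion. We have $c_0=1$ and
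$c_n=N\Vol P$, and by Ehrhart reciprocity the $c_{n-d}$ with $d$ odd
depend only on the lattice points in the facets. This leaves the
$c_{n-d}$ with $d$ even and $0<d<n$.

Call $P$ \emph{generic} if it is simple and, for $1\le l\le n-2$, no
two of its $l$-dimensional faces are parallel. Every simplex is
generic. Call $N$ \emph{typical} if
\begin{enumerate}
\item[(i)] some prime $p$ with
$\exp((\log\log N)^2)\le p\le \exp(\sqrt{\log N})$ divides $N$ exactly
once, and
\item[(ii)] the sum of $1/e$ over the divisors $e>\log\log N$ of $N$ is
at most $(\log\log N)^{-1/2}$.
\end{enumerate}
Typical integers have density one, by a sieve for (i) and Markov's
inequality for (ii). Put
\[
\kappa_d=\frac{1}{2\pi^{d-1}(d-1)!},
\]
and recall that the standard Cauchy law has density $1/\pi(1+x^2)$.

\begin{theorem}\label{thm:ehrhart}
Let $P$ be a generic lattice polytope of dimension $n\ge3$. As
$N\to\infty$ through typical integers, the random variables
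\[
\frac{c_{n-d}(P_M)}{\kappa_d\Vol_{n-d}(P_M)\,(\log N)^{d-1}},
\qquad d\text{ even},\quad 0<d<n,
\]
converge jointly in distribution to independent standard Cauchy
variables.
\end{theorem}

Thus the limit does not depend on $P$, and the face volumes, which
give the Hecke eigenvalues in \cite{grv}, also give the size of the
fluctuations. If $P$ is the standard simplex, the $P_M$ run once
through all lattice simplices of normalized volume $N$ with ordered
vertices, up to unimodular equivalence. So Theorem~\ref{thm:ehrhart}
describes the Ehrhart polynomial of a random lattice simplex of large
volume. In particular, each of the coefficients in the theorem is
negative for asymptotically half of these simplices.

\subsection{}\label{ss:dedekind}
The fluctuations come from higher-dimensional Dedekind sums. Let
$\saw{y}=\{y\}-\frac12$ for $y\notin\ZZ$, and $\saw{y}=0$ for
$y\in\ZZ$. For a sublattice $\Lambda\subset\ZZ^d$ of finite index,
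with dual $\Lambda^*$, put
\[
D(\Lambda)=\sum_{y\in\Lambda^*/\ZZ^d}\saw{y_1}\cdots\saw{y_d}.
\]
This vanishes if $d$ is odd. A \emph{Hecke orbit} is the set of all
$\Lambda$ with given elementary divisors $N_1\mid\dots\mid N_d$.
Attach to it the permutohedron $\Pi$, the convex hull of all
permutations of $(\log N_1,\dots,\log N_d)$, and the number
\[
\sigma=\frac{\Vol\Pi}{2\pi^{d-1}},
\]
where the volume is computed in the first $d-1$ coordinates. Our
second result requires no arithmetic hypothesis.

\begin{theorem}\label{thm:dedekind}
Let $d$ be even, and let $\Lambda$ be uniformly distributed in a Hecke
orbit. As $N_d/N_1\to\infty$, the variable $D(\Lambda)/\sigma$
converges in distribution to the standard Cauchy law.
\end{theorem}

For example, for the elementary divisors $(1^{d-k},p^k)$ studied in
\cite{grv}, the polytope $\Pi$ is a hypersimplex. Then $\sigma$ is
$\kappa_d(\log p)^{d-1}$ times an Eulerian number: $1,4,1$ for $d=4$,
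and $1,26,66,26,1$ for $d=6$. The two extreme cases lead to the
classical sums of Carlitz \cite{carlitz} and Zagier \cite{zagier}.

\begin{corollary}\label{cor:classical}
Let $d$ be even, and let $a_1,\dots,a_d$ be independent uniform units
modulo $N$. As $N\to\infty$ through all integers, each of
\[
\sum_{k=1}^{N-1}\prod_{i=1}^d\saw{ka_i/N},\qquad
\frac1{2^dN}\sum_{k=1}^{N-1}\prod_{i=1}^d\cot\frac{\pi ka_i}{N},
\]
divided by $\kappa_d(\log N)^{d-1}$, converges in distribution to the
standard Cauchy law.
\end{corollary}

\subsection{}
For $d=2$, and with an additional average over $N$, the corollary is a
theorem of Vardi \cite{vardi}; see \cite{bd} for extensions. For $d=2$
and a single $N$, Aistleitner, Borda, and Hauke \cite{abh} proved tail
bounds of the right order and asked whether the average is needed. Our
concern is with higher rank and with Ehrhart coefficients, for which
we know of no earlier limit law, even on average over $N$.

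Cauchy laws at the scale of a power of a logarithm also govern the
discrepancy of random toral translations, by work of Kesten
\cite{kesten} and Dolgopyat--Fayad \cite{df}. As in \cite{df}, our
limit is produced by rare resonances, which are detected on the space
of lattices. There, however, the random parameters are continuous,
while a Hecke orbit is a finite set.

\subsection{}
The proofs run as follows. Fourier expansion writes $D(\Lambda)$ as a
sum of functions of the lattices $\diag(e^{-t_i})\Lambda$, where $t$
essentially ranges over $\Pi$. Each of these lattices equidistributes.
We cut $\Pi$ into thin slabs according to the value of $t_1-t_2$. The
slabs with $t_1>t_2$ vary at different speeds under one unipotent
subgroup of $\SL_2(\ZZ)$, and averaging at intermediate speeds, an idea
we take from \cite{beg}, shows that they are independent. The slabs
with $t_1<t_2$ are treated with the opposite subgroup.

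To join the two halves we need an expansion property of
$\SL_2(\ZZ/I\ZZ)$, Proposition~\ref{prop:two}. Statements of this kind
have been derived from the Bourgain--Gamburd method \cite{bg} and used,
for a similar purpose, in work on Zaremba's conjecture
\cite{mms,zhang}. We need only a weak saving, but for all moduli and
all representations, and we give a direct proof. It compares a trace
with a multiplicity, in the manner of \cite{sx}; traces of the same
words appear in \cite{bp}.

For Theorem~\ref{thm:ehrhart} we must also show that the Dedekind sums
of different faces are independent. We do this by changing $M$ at the
single prime $p$ of \S\ref{ss:typical}(i). The Cauchy--Schwarz
inequality then removes all faces but one, at the cost of a joint
version of Theorem~\ref{thm:dedekind} for several Hecke neighbors.

\subsection{}
Two natural cases of Theorem~\ref{thm:ehrhart} are not settled here.
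\begin{itemize}
\item Does it hold for prime $N$? Our results give the law of the
contribution of each face, but not their independence.
\item What happens when $P$ is not generic? Parallel faces can cancel,
as they do for a cube. We expect a Cauchy law whose scale is expressed
by the Hadwiger invariants of $P$.
\end{itemize}

\subsection{}
Section~\ref{s:two} proves the expansion property, and
Section~\ref{s:equi} treats equidistribution. Section~\ref{s:ded}
proves Theorem~\ref{thm:dedekind} and its corollary.
Section~\ref{s:faces} reduces Ehrhart coefficients to Dedekind sums,
and Section~\ref{s:ehr} proves Theorem~\ref{thm:ehrhart}.

\section{Opposite unipotent subgroups}\label{s:two}

\subsection{}
In Sections~\ref{s:two}--\ref{s:ded}, $I$ is an integer tending to
infinity, and
\[
R=\log I,\qquad \ell=\log R,\qquad K=e^{\sqrt\ell}.
\]
A quantity is \emph{negligible} if it is $O(R^{-B})$ for every $B$. We
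write $e(\theta)=e^{2\pi i\theta}$. The letters $c$ and $C$ in
exponents denote positive constants.

Let $G_q=\SL_2(\ZZ/q\ZZ)$, and let $u_+(c)$, $u_-(c)$ be the upper and
lower elementary matrices. In a finite-dimensional unitary
representation $W$ of $G_I$, put
\[
A_\pm^{Q,H}=\frac1H\sum_{0\le c<H}u_\pm(Qc),\qquad
S^{Q,H}=A_+^{Q,H}A_-^{Q,H}.
\]
We allow $H=\infty$, in which case $A_\pm^{Q,\infty}$ is the projection
onto the vectors fixed by $u_\pm(Q)$.

\begin{proposition}\label{prop:two}
Fix $\eps>0$. If $H\ge I^\eps$ and $\log Q\le R/K$, then
$\|S^{Q,H}-S^{Q,\infty}\|$ is negligible, uniformly in $W$.
\end{proposition}

Let $\tau_W(Q,H,k)$ be the sum of the $2k$th powers of the singular
values of $S^{Q,H}$. It is nonincreasing in $k$. If $\chi_W$ is the
character of $W$, then
\[
\tau_W(Q,H,k)=\EE\,\chi_W(w),\qquad
w=u_+(Qc_1)u_-(Qc_2)\cdots u_-(Qc_{2k}),
\]
where the $c_i$ are independent and $\PP(c_i=c)=(H-|c|)/H^2$ for
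$|c|<H$. The first step is to show that one large singular value
produces many.

\begin{lemma}\label{lem:amplify}
Fix $0<\delta<1/4$. Let $H\ge I^\eps$, and let $s\le R$ be a positive
integer with $(2R^3)^{4s}\le H^\delta$. For each $W$ and $Q$ there is
an integer $b\le(2R^3)^s$, prime to $I$, such that for all $k$
\[
\|S^{Q,H}-S^{Q,\infty}\|\ll H^{-\delta}
+\bigl(2^{-s}\tau_W(Qb^2,H',k)\bigr)^{1/2k},
\qquad H'=\lceil H^{1-3\delta}\rceil .
\]
\end{lemma}

\begin{proof}
Put $J_\pm=A_\pm^{Q,\infty}$. Let $\Theta_\pm$ be the spectral
projection of $u_\pm(Q)$ for the eigenvalues $e(\theta)$ with
$|\theta|\le H^{\delta-1}$. Since
$\|A_\pm^{Q,H}(1-\Theta_\pm)\|\le H^{-\delta}$, the norm in question is
at most
\[
O(H^{-\delta})+\|\Theta_+\Theta_--J_+J_-\|\le O(H^{-\delta})
+\|\Theta_-(\Theta_+-J_+)\|+\|\Theta_+(\Theta_--J_-)\|.
\]
By symmetry we may assume that $\lambda=\|\Theta_-(\Theta_+-J_+)\|$ is
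the larger of the last two norms, and that $\lambda>0$. Choose a unit
vector $v$ with $(\Theta_+-J_+)\Theta_-v=\lambda^2v$. Write
$v=\sum v_m$, where $u_+(Q)v_m=e(m/I)v_m$ and
$0<|m|\le IH^{\delta-1}$.

There are $\gg R^3/\ell$ primes in $[R^3,2R^3]$. At most $R$ of them
divide $I$, and at most $R$ divide any given $m$. Hence there is a
product $b$ of $s$ distinct such primes, prime to $I$, for which
$v'=\sum_{(m,b)=1}v_m$ has $\|v'\|^2\ge1/2$. From
$\langle\Theta_-v',\Theta_-v\rangle=\lambda^2\|v'\|^2$ and
$\|\Theta_-v\|=\lambda$ we get $\|\Theta_-v'\|\ge\lambda/2$.

For $r\mid b$ let $h_r=\diag(r^{-1},r)\in G_I$, so that
$h_r^{-1}u_\pm(c)h_r=u_\pm(r^{\pm2}c)$. The eigenvalues of $u_+(Q)$
occurring in $h_rv'$ are $e(r^2m/I)$ with $(m,b)=1$ and $|r^2m|<I/2$.
Thus the $2^s$ vectors $h_rv'$ are orthogonal. The operator
$h_r^{-1}A_\pm^{Qb^2,H'}h_r$ is an average of operators $u_\pm(Qc)$
with $0\le c\le b^4H'$. It commutes with $\Theta_\pm$, and on the image
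of $\Theta_\pm$ it is $1+O(H^{-\delta})$. Therefore
$\|(S^{Qb^2,H'})^*h_rv'\|\ge\lambda/2-O(H^{-\delta})$ for every $r$.
The sum over $r$ of the $2k$th powers of these norms is at most
$\tau_W(Qb^2,H',k)$.
\end{proof}

\subsection{}
Fix $\eps_0>0$. Below, $q$ is a divisor of $I$ and $W$ is a
representation of $G_q$, both varying in a family as $I\to\infty$.
Consider the inequalities
\[
\text{(T)}\quad\tau_W(Q,H,k)\le R^C,\qquad\qquad
\text{(N)}\quad\|S^{Q,H}-S^{Q,\infty}\|\le e^{-R/\ell^C}.
\]
We say that $W$ \emph{satisfies} one of them if for every
$\eps>\eps_0$ there are $\eta,C>0$, uniform in the family, such that it
holds for large $I$ whenever $H\ge I^\eps$, $k\ge\ell^C$, and
$Q\le I^\eta$ is prime to $I$.

\begin{lemma}\label{lem:TN}
Property {\rm(T)} implies {\rm(N)}. The converse holds if $W$ is a
subrepresentation of the regular representation of $G_q$.
\end{lemma}

\begin{proof}
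For the first statement apply Lemma~\ref{lem:amplify} with
$\eps(1-3\delta)>\eps_0$, with $k=\lceil\ell^C\rceil$, and with $s$ the
integer part of a small multiple of $R/\ell$.

For the converse, take $k=\lceil10\ell^C\rceil$. As $\dim W\le I^3$,
the triangle inequality for the Schatten norm gives
\[
\tau_W(Q,H,k)^{1/2k}\le\tau_W(Q,\infty,k)^{1/2k}+e^{-R/2\ell^C}.
\]
So it is enough to prove $\tau_W(Q,\infty,k)\ll q/\varphi(q)$. This
trace is at most $q^3\PP(w=1)$, where now the $c_i$ are uniform modulo
$q$. The probability is multiplicative in $q$, so let $q=p^a$. Let
$j\le a$ be the least valuation among $c_2,c_4,\dots,c_{2k-2}$; a given
$j$ has probability at most $p^{-j(k-1)}$. Condition on these
valuations, choose an even $i$ that attains $j$, and fix all letters
except $c_{i-1},c_i,c_{i+1}$. The equation $w=1$ determines $c_i$, then
$c_{i-1}$ modulo $p^{a-j}$, and then $c_{i+1}$. Hence
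$q^3\PP(w=1)\le\frac p{p-1}\sum_{j\ge0}p^{j(3-k)}$, which suffices for
$k\ge5$.
\end{proof}

\subsection{}
Call $q$ \emph{good} if the regular representation of $G_q$ satisfies
(T). By Lemma~\ref{lem:TN}, this is so as soon as the irreducible
representations all satisfy (T), or all satisfy (N). The law of $w$ is
an operator whose trace norm in the regular representation is at most
$\tau(Q,H,k-1)$. So if $q$ is good, then in the same range of
parameters
\begin{equation}\label{eq:flat}
\PP(w\equiv g\bmod q)\le R^C/|G_q|\qquad\text{for all }g\in G_q.
\end{equation}

\begin{lemma}\label{lem:good}
The modulus $I$ is good.
\end{lemma}

\begin{proof}
(a) \emph{Any $q\le I^{\eps_0}$ is good.} Indeed
$\|A_\pm^{Q,H}-A_\pm^{Q,\infty}\|\ll q/H$, which gives (N).

(b) \emph{If $q_1,q_2$ are good and coprime, then $q_1q_2$ is good.} An
irreducible character of $G_{q_1q_2}$ is a product $\chi_1\chi_2$, and
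$\EE|\chi_i(w)|^2\le R^C$ by \eqref{eq:flat}. So (T) follows from the
Cauchy--Schwarz inequality.

(c) \emph{Let $q$ be a power of a prime $p$, and let $\Fix(w)$ be the
number of fixed points of $w$ on $\Proj^1(\ZZ/q\ZZ)$. If
$\EE\Fix(w)\le R^C$ in the above range, then $q$ is good.} Let $W_q$ be
the permutation representation on the primitive vectors of
$(\ZZ/q\ZZ)^2$. It is a sum of representations induced from characters
of the Borel subgroup. Their characters are bounded by $\Fix$, so they
satisfy (T) and hence (N). Thus $W_q$ satisfies (N), and hence (T).
Since $W_q$ contains $W_{q'}$ for $q'\mid q$, we get
$\PP(w\equiv1\bmod q')\ll R^C/q'^2$.

Now let $W$ be irreducible and nontrivial, and let $q'$ be minimal such
that $W$ factors through $G_{q'}$. The conjugates of $u_+(q'/p)$
generate the kernel of $G_{q'}\to G_{q'/p}$, so $u_+(1)$ has an
eigenvalue of order $q'$ on $W$. Conjugating by diagonal matrices gives
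$\dim W\ge\varphi(q')/4\ge q'/8$. The regular representation of
$G_{q'}$ contains $\dim W$ copies of $W$, so
$\tau_W\dim W\le q'^3\PP(w\equiv1\bmod q')$. This proves (T).

(d) \emph{Any prime $p\mid I$ is good.} Here $\Fix(w)\le2$ unless
$w\equiv\pm1$, so by (c) it is enough to show that
$\PP(w\equiv g)\ll1/p$ for all $g$. If $2H\ge p$, a single letter gives
this. Otherwise let $r$ be minimal with $(2QH)^{r-1}\ge p$; then
$2\le r\le2+1/\eps$. Outside an event of probability at most $1/p$,
there are $r$ consecutive letters with $|c_i|\ge3$. Condition on the
set of all $i$ with $|c_i|\ge3$, choose such a block, fix the letters
outside it, and renumber it $c_1,\dots,c_r$.

One row of the product of the block consists of $x_{r-1}$ and $x_r$,
where $x_0=0$, $x_1=1$, and $x_i=Qc_ix_{i-1}+x_{i-2}$. We have
$2|x_{i-1}|<|x_i|\le(2QH)^{i-1}$, so this row determines
$c_2,\dots,c_r$. Given the product modulo $p$, there are at most two
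choices for $x_{r-1}$ and $O((2QH)^{r-1}/p)$ choices for $x_r$, and
then $c_1$ is determined. The conditional probability is therefore
$O(Q^{r-1}/Hp)$, which is $O(1/p)$ if $\eta\le\eps/r$.

(e) \emph{If $a\ge2$ and $q_0=p^{\lceil a/2\rceil}$ is good, then
$q=p^a$ is good.} Suppose $w$ fixes a point of $\Proj^1(\ZZ/q_0\ZZ)$,
with eigenvalue $\mu$. Its fixed lifts to $\Proj^1(\ZZ/q\ZZ)$ solve a
linear congruence modulo $q/q_0$ whose leading coefficient is
$\mu-\mu^{-1}$ up to a unit. So there are at most $\gcd(\mu^2-1,q_0)$
of them. If $w$ is uniform in $G_{q_0}$, it has one fixed point on
average, and $\mu$ is a uniform unit. Hence \eqref{eq:flat} gives
$\EE\Fix(w)\le R^C\sum_{e\mid q_0}4e/\varphi(e)\ll R^{C+1}$, and (c)
applies.

In (e) we have $q_0\le q^{2/3}$, so a bounded number of steps leads
from any prime power to case (a) or (d). Finally, $I$ is a product of
$O(1/\eps_0)$ coprime factors, each a prime power or at most
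$I^{\eps_0}$. Now apply (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Take $\eps_0=\eps/2$ and $W$ irreducible. Apply Lemma~\ref{lem:amplify}
with $s\asymp R/\ell$ and $k=\lceil\ell^C\rceil$ as before. The law of
$w$ for the parameters $(Qb^2,H')$ is at most $Q^{2k}$ times its law
for $(b^2,QH')$, and \eqref{eq:flat} applies to the latter with $q=I$.
Since $|\chi_W|$ has mean at most $1$ on $G_I$, we get
$\tau_W(Qb^2,H',k)\le Q^{2k}R^C$. The resulting bound
$H^{-\delta}+Q(2^{-s}R^C)^{1/2k}$ is negligible, because $K$ exceeds
every power of $\ell$.
\end{proof}

\section{Equidistribution of Hecke orbits}\label{s:equi}

\subsection{}\label{ss:setup}
Fix an even $d\ge2$ and a sublattice $\Lambda_0\subset\ZZ^d$ of index
$Q_0$; implied constants may depend on both. Let $\LLL$ be the set of
sublattices of $\Lambda_0$ whose elementary divisors relative to
$\Lambda_0$ are $N_1\mid\dots\mid N_d$, and let $\Lambda$ be uniform in
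$\LLL$. Define $\Pi$ and $\sigma$ as in \S\ref{ss:dedekind}, and put
$I=Q_0N_1\cdots N_d$. We assume $N_d/N_1\ge I^{1/2d}$. Then $\Pi$
contains segments of length $\gg R$ in all directions $e_i-e_j$, so
$\sigma\asymp R^{d-1}$.

From now on $Q$ is a multiple of $Q_0$ with $\log Q\le R/K^3$. Let
$u_{ij}(c)$ be the matrix that adds $cm_j$ to the coordinate $m_i$. A
random object is \emph{$Q$-invariant} if its law is preserved by all
$u_{ij}(Q)$. Thus $\Lambda$, its dual, and its coordinate projections
are $Q_0$-invariant.

Let $U$ be the real upper unitriangular group. If $\Delta$ is
$Q$-invariant and $u\in U$ has independent entries uniform in $[0,Q)$,
then $u\Delta$ has a $U$-invariant law. For a random lattice
$\Delta\subset\RR^j$ with $U$-invariant law, whose last coordinates
form a discrete group, we have
\begin{equation}\label{eq:slice}
\EE\,\#\{m\in\Delta: |m_i|\le T_i,\ m_j\ne0\}
\le 2^jT_1\cdots T_j\,\EE(1/\covol\Delta).
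\end{equation}
Indeed, the vectors with a given nonzero last coordinate form a coset
of $\Delta\cap\RR^{j-1}$, which the last column of $U$ moves uniformly.

\begin{lemma}\label{lem:first}
If $\Delta\subset\QQ^j$ is a $Q_0$-invariant random lattice and
$T_i>0$, then
\[
\EE\,\#\{m\in\Delta:0<|m_i|\le T_i\text{ for all }i\}
\ll T_1\cdots T_j\,\EE(1/\covol\Delta).
\]
\end{lemma}

\begin{proof}
Order the coordinates so that $T_1\ge\dots\ge T_j$. A bounded $u\in U$
preserves $m_j$ and maps the box into a bounded dilate of itself. Apply
\eqref{eq:slice} to $u\Delta$.
\end{proof}

\begin{lemma}\label{lem:proj}
The projection of $\Lambda$ to a given set of $j$ coordinates has
covolume $\gamma N_1\cdots N_j$, where $\gamma\ge1$ and
$\PP(\log\gamma>R^{2/3})\ll e^{-R^{2/3}/3}$.
\end{lemma}

\begin{proof}
Using a basis of $\Lambda_0$ adapted to the projection, we reduce to
$\Lambda_0=\ZZ^d$. For $p\mid I$ we have
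$\Lambda\otimes\ZZ_p=g_p\diag(N_i)\ZZ_p^d$, with independent Haar
random $g_p\in\GL_d(\ZZ_p)$. The covolume is the gcd of the $j\times j$
minors in the given rows. All are divisible by $N_1\cdots N_j$, and one
is $N_1\cdots N_j$ times a minor of $g_p$. That minor is divisible by
$p^a$ with probability $O(p^{-a})$. Hence
$\EE\gamma^{1/2}\le\prod_{p\mid I}(1+O(p^{-1/2}))\le e^{O(\sqrt R)}$.
\end{proof}

\subsection{}
Let $G=\SL_d(\RR)$ and $\Gamma=\SL_d(\ZZ)$. We regard $X=G/\Gamma$ as
the space of lattices up to scaling, and write $\lambda_1$ for the
length of a shortest nonzero vector in the representative of covolume
one. For a congruence subgroup $\Gamma'\subset\Gamma$, give $G/\Gamma'$
its invariant probability measure and the metric induced by a fixed
right-invariant Riemannian metric on $G$. Let $\|F\|$ be the supremum
of $|F|$ plus the Lipschitz constant of $F$. We call $F$ \emph{tame} if
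$\|F\|\le R^{O(1)}$. We use exponential mixing in the form
\begin{equation}\label{eq:mix}
\int F_1(gz)F_2(z)\,dz=\int F_1\int F_2+O(\|g\|^{-c}\|F_1\|\|F_2\|),
\qquad g\in G,
\end{equation}
uniformly in $\Gamma'$. This is a standard consequence of the uniform
spectral gap, due to Selberg for $d=2$ and to Kazhdan for $d>2$; see
\cite{km} for the passage to Lipschitz functions.

The next lemma is a variant of a result of Dabbs--Kelly--Li \cite{dkl}.
We prove it by the thickening argument of \cite{km}.

\begin{lemma}\label{lem:horo}
Let $Y\ge1$, and let $\nu$ be a $U$-invariant probability measure on
$G/\Gamma'$. Suppose that almost every point lies over a unimodular
lattice $\Delta$ such that, for $0<j<d$, the group $\Delta\cap\RR^j$ is
a lattice in $\RR^j$ of covolume at least $Y$. Then
$|\nu(F)-\int F|\ll[\Gamma:\Gamma']\,Y^{-c}\|F\|$.
\end{lemma}

\begin{proof}
Let $g=\diag(Y^{(d+1-2i)/d^2})$ and $\nu'=g^{-1}\nu$. Then $\nu'$
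satisfies the hypothesis with $Y=1$. Applying \eqref{eq:slice} to each
$\Delta\cap\RR^j$ gives $\nu'(\lambda_1<r)\ll r$ for $r<1$. Convolve
$\nu'$ with a smooth bump of radius $r$ on $U$, and then with one on
the lower triangular group. The first convolution changes nothing. The
second changes the integral of $F(gz)$ by $O(r\|F\|)$, since
conjugation by $g$ does not expand the lower triangular group. The
convolution of the part of $\nu'$ with $\lambda_1\ge r$ has a density
of norm $O([\Gamma:\Gamma']r^{-C})$. Apply \eqref{eq:mix}, and take $r$
to be a small power of $1/Y$.
\end{proof}

\subsection{}
For $t\in\ZZ^d$ let $a_t\in G$ be the positive multiple of
$\diag(e^{-t_i})$ of determinant one. Put $s(t)=\sum t_i-R$, and let
$\bar t$ be the projection of $t$ along $(1,\dots,1)$ to the hyperplane
containing $\Pi$. Define
\[
\dep(t)=\min_J\Bigl(\sum_{i\in J}\bar t_i-\log(N_1\cdots N_{|J|})\Bigr),
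\]
where $J$ runs over the proper nonempty subsets of $\{1,\dots,d\}$. By
the usual inequalities for the permutohedron, $\bar t\in\Pi$ if and
only if $\dep(t)\ge0$. Call $t$ \emph{regular} if
\[
|s(t)|\le3d\ell,\qquad\dep(t)\ge R/K^2,\qquad
|t_i-t_j|\ge R/K^2\quad(i\ne j).
\]

\begin{proposition}\label{prop:equi}
Let $t$ be regular and $[\Gamma:\Gamma']\le e^{O(\sqrt R)}$. Let $z$ be
a $Q$-invariant random point of $G/\Gamma'$ lying over $\Lambda$. Then
$\EE F(a_tz)-\int F$ is negligible whenever $\|F\|\le e^{O(\sqrt R)}$.
\end{proposition}

\begin{proof}
We may assume $t_1>\dots>t_d$. Let $u\in U$ have entries uniform in
$[0,Q)$. Then $a_tua_t^{-1}=1+O(Qe^{-R/K^2})$, so we may replace $a_tz$
by $a_tuz$, whose law is $U$-invariant. By Lemma~\ref{lem:proj},
outside a $U$-invariant event of probability $O(e^{-R^{2/3}/3})$, the
unimodular lattice below $a_tuz$ projects to the last $d-j$ coordinates
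with covolume $O(e^{R^{2/3}-\dep(t)})$, for all $0<j<d$. Thus
Lemma~\ref{lem:horo} applies with $Y=e^{R/2K^2}$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $t$ be regular with $\alpha=t_i-t_j>0$, and let $F$ be a tame
function on $X$.
\begin{enumerate}
\item $F(a_tu_{ij}(c)\Lambda)-F(a_t\Lambda)\ll|c|e^{-\alpha}\|F\|$.
\item If $QH\ge e^{\alpha+\sqrt R/2}$, the average of
$F(a_tu_{ij}(Qc)\Lambda)$ over $0\le c<H$ differs from $\int F$ by a
variable of negligible $L^1$-norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $a_tu_{ij}(c)a_t^{-1}=u_{ij}(ce^{-\alpha})$. For
(2), put $T=e^{\sqrt R/4}$. Splitting the average into blocks, it is
enough to treat $H=\lceil Te^\alpha/Q\rceil$ instead. The average is
then a Riemann sum, with negligible error, for $\Psi(a_t\Lambda)$,
where $\Psi(z)=T^{-1}\int_0^TF(u_{ij}(x)z)\,dx$. By \eqref{eq:mix},
$\Psi-\int F$ has negligible norm in $L^2(X)$. Apply
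Proposition~\ref{prop:equi} to $|\Psi-\int F|$, whose norm is
$O(T^C\|F\|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dedekind}}\label{s:ded}

\subsection{}
We keep the notation of Section~\ref{s:equi}, and prove a joint version
of the theorem. Call $t,t'$ \emph{close} if
$\max|t_i-t_i'|\le2\sqrt R$.

\begin{proposition}\label{prop:main}
Fix $r\ge1$. Let $(\Lambda_1,\dots,\Lambda_r)$ be a $Q$-invariant
random tuple, with each $\Lambda_\omega$ uniform in $\LLL$. Suppose
that
\begin{equation}\label{eq:pair}
\EE\,F(a_t\Lambda_\omega)F'(a_{t'}\Lambda_{\omega'})-\int F\int F'
\quad\text{is negligible}
\end{equation}
whenever $\omega\ne\omega'$, the functions $F,F'$ are tame, and $t,t'$
are regular and close. Let $\SSS$ be a set of tuples, stable under all
$u_{ij}(Q)$, with $\PP(\SSS)\ge\ell^{-O(1)}$. Then, conditionally on
$\SSS$, the $D(\Lambda_\omega)/\sigma$ converge to independent standard
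Cauchy variables.
\end{proposition}

Call a quantity \emph{small} if it is $O(\ell^2/K)$, and hence
$o(\PP(\SSS))$. We are free to alter $D(\Lambda_\omega)/\sigma$ on an
event of small probability, or by a variable of small $L^1$-norm.

\subsection{}
We first truncate the Fourier series. Choose a smooth $\beta\ge0$,
supported in $[-1,1]$, with $\sum_{k\in\ZZ}\beta(x-k)=1$. For
$m\in\RR^d$ put
\[
\beta_t(m)=\prod_i\beta(\log|m_i|-t_i),\qquad\rho(m)=m_1\cdots m_d/I.
\]
Smooth summation of $\saw{y}=-\sum_{k\ne0}e(ky)/2\pi ik$ converges at
every point. Together with Poisson summation, this gives
$D(\Lambda)=\sum_tD_t$, where all $t_i\ge0$ and
\[
D_t=(2\pi i)^{-d}\sum_{m\in\Lambda}\frac{\beta_t(m)}{\rho(m)}
=\sum_{y\in\Lambda^*}\prod_i\psi(e^{t_i}y_i)
\]
for a fixed odd Schwartz function $\psi$. Lemma~\ref{lem:first} for
$\Lambda^*$, applied dyadically, yields $\EE|D_t|\ll e^{-s(t)}$. So we
may drop the terms with $s(t)>2d\ell$.

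Put $\Omega=\sum_{s(t)\le2d\ell}\beta_t$, and define real functions
\[
Y(m)=\frac{2}{(2\pi i)^d\sigma\rho(m)}\sum_{k\ge1}\frac{\Omega(km)}{k^d},
\qquad Y_t=\beta_tY .
\]
For an even function $h$, let $\hat h(\Lambda)$ be the sum of $h(m)$
over the pairs $\pm m$ of primitive vectors of $\Lambda$. What remains
of $D(\Lambda)/\sigma$ is then $\sum_t\hat Y_t(\Lambda)$. The function
$Y_t$ vanishes if $s(t)>3d\ell$. It is $O(e^{-s(t)}/\sigma)$, and is
supported in a centered box of volume $O(Ie^{s(t)})$. By
Lemma~\ref{lem:first},
\begin{equation}\label{eq:L1}
\PP(\hat Y_t\ne0)\ll e^{s(t)},\qquad\EE|\hat Y_t|\ll1/\sigma .
\end{equation}

The first bound lets us drop the $t$ with $s(t)<-3d\ell$. If
$\dep(t)<-R/K^2$, then $\hat Y_t=0$ outside an event of negligible
probability: apply Lemmas~\ref{lem:first} and~\ref{lem:proj} to the
projection to a set $J$ that realizes $\dep(t)$. Among the remaining
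$t$, only $O(\ell R^{d-1}/K)$ are irregular or have $t_1-t_2$ within
$R/K^2$ of a multiple of $R/K$. We drop these by the second bound in
\eqref{eq:L1}, and call the other $t$ \emph{retained}.

\subsection{}
Fix $\eps>0$ and real numbers $\xi_1,\dots,\xi_r$. Let $\TTT^0$ be the
set of retained $t$ with $|t_i-t_j|\ge\eps R$ for all $i\ne j$. Divide
the other retained $t$ into $d!$ sets according to the order of their
coordinates. Let $\TTT$ be one of these $d!+1$ sets. It is defined by
$|s(t)|\le3d\ell$ and the condition that $\bar t$ lie in a certain
region of $\Pi$. Let $v(\TTT)$ be the volume of this region divided by
$\Vol\Pi$. We will show that
\begin{equation}\label{eq:goal}
\EE\,1_{\SSS}\exp\Bigl(i\sum_\omega\xi_\omega\sum_{t\in\TTT}
\hat Y_t(\Lambda_\omega)\Bigr)
-\PP(\SSS)\exp\Bigl(-v(\TTT)\sum_\omega|\xi_\omega|\Bigr)
\quad\text{is small.}
\end{equation}
We have $v(\TTT^0)=1-O(\eps)-o(1)$, and $v(\TTT)=O(\eps)$ for the other
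sets. Thus \eqref{eq:goal} implies Proposition~\ref{prop:main} on
letting $\eps\to0$.

Let $J_{ij}$ be the operator that averages a function of the tuple over
the powers of $u_{ij}(Q)$. Suppose that $f$ and $g$ are bounded by
$R^{O(1)}$, and that for $|c|\le I^{\eps/2}$ they change negligibly
under $u_{ij}(Qc)$ and $u_{ji}(Qc)$ respectively. Then
\begin{equation}\label{eq:halves}
\EE fg-\EE(J_{ij}f)(J_{ji}g)\quad\text{is negligible.}
\end{equation}
To see this, let $G_I$ act through the coordinates $i,j$ on the set of
all $r$-tuples of sublattices of index $I$ in $\ZZ^d$. Apply
Proposition~\ref{prop:two} to the vectors $f\sqrt{\PP}$ and
$\bar g\sqrt{\PP}$ in the permutation representation, noting that
multiplication by $\sqrt{\PP}$ commutes with $u_\pm(Q)$.

\begin{lemma}\label{lem:far}
If $t,t'\in\TTT$ are not close, then \eqref{eq:pair} holds for all tame
$F,F'$ and all $\omega,\omega'$.
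\end{lemma}

\begin{proof}
Since $s(t)-s(t')=O(\ell)$, there are $i,j$ such that $\alpha=t_i-t_j$
and $\alpha'=t_i'-t_j'$ differ by at least $\sqrt R$. If they have the
same sign, we may assume $\alpha>\alpha'>0$. Average over $u_{ij}(Qc)$
for $0\le c<H$, with $H=\lceil e^{\alpha'+\sqrt R/2}/Q\rceil$. By
Lemma~\ref{lem:avg}, the first factor in \eqref{eq:pair} changes
negligibly and the second averages to $\int F'$. Now use
Proposition~\ref{prop:equi}. If the signs differ, then $\TTT=\TTT^0$,
and we apply \eqref{eq:halves} and Lemma~\ref{lem:avg}.
\end{proof}

\subsection{}\label{ss:haar}
We need two facts about a Haar random unimodular lattice. By Siegel's
formula, the mean of $\hat h$ is $\int h/2\zeta(d)$. Next, if $B,B'$
are centered boxes, then
\begin{equation}\label{eq:rogers}
\EE\,\#\{(m,m')\in B\times B'\text{ primitive}: m'\ne\pm m\}
\ll\Vol B\,\Vol B'.
\end{equation}
For $d>2$ this follows from Rogers' formula \cite{rogers}. For $d=2$
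(cf.\ \cite{schmidt}), given $m$, the lattice points are uniformly
shifted along the lines $\det(m,\cdot)=k$ with $k\ne0$. The length of
the section of $B'$ decreases with $|k|$, so the expected number of
$m'$ is at most $\Vol B'$.

Let $\chi$ be a tame cutoff on $X$ that equals $1$ where
$\lambda_1\ge R^{-10}$ and $0$ where $\lambda_1\le R^{-10}/2$. Let
$\GGG$ be the event that $\chi(a_t\Lambda_\omega)=1$ for all $\omega$
and all regular $t$. The set $\lambda_1<x$ has Haar measure $O(x^d)$,
so Proposition~\ref{prop:equi} gives $\PP(\GGG^c)\ll R^{-9d}$.

Let $t$ be regular, and let $h\ll|Y_t|$ be an even function with
Lipschitz constant $R^{O(1)}$ in the variables $\log|m_i|$. Then
$h^\flat(\Lambda)=\chi(a_t\Lambda)\hat h(\Lambda)$ is a tame function
of $a_t\Lambda$. By the two facts above, the corresponding function on
$X$ satisfies
\begin{equation}\label{eq:flatmean}
\int_X|h^\flat|^2\ll R^{3d},\qquad
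\int_Xh^\flat=\frac1{2\zeta(d)I}\int_{\RR^d}h+O(R^{-3d}).
\end{equation}
In \eqref{eq:goal} we may replace $\hat Y_t$ by $Y_t^\flat$, since they
agree on $\GGG$.

\subsection{}
Cut $\TTT$ into $O(K)$ slabs
$\TTT_j=\{t\in\TTT:(j-1)R/K<t_1-t_2<jR/K\}$, and put
\[
f_j=\exp\Bigl(i\sum_\omega\xi_\omega\sum_{t\in\TTT_j}
Y_t^\flat(\Lambda_\omega)\Bigr).
\]
Each slab has $O(\ell R^{d-1}/K)$ elements, and $v(\TTT_j)\ll1/K$. We
claim that for $j\ge1$, if $A_j$ denotes the average over $u_{12}(Qc)$
for $0\le c<\lceil e^{jR/K+\sqrt R}/Q\rceil$, then
\begin{equation}\label{eq:slab}
\EE\Bigl|A_jf_j-1+v(\TTT_j)\sum_\omega|\xi_\omega|\Bigr|\ll\ell^2/K^2 .
\end{equation}

Put $Z=\sum_{t\in\TTT_j}Y_t$ and
$h_{\omega,t}=Y_t\,(e^{i\xi_\omega Z}-1)/Z$. Complex numbers $z_a$ of
modulus one satisfy
$|\prod z_a-1-\sum(z_a-1)|\le\sum_{a<b}|z_a-1||z_b-1|$. Hence on $\GGG$
\[
\Bigl|f_j-1-\sum_{\omega,t}h^\flat_{\omega,t}(\Lambda_\omega)\Bigr|
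\ll\sum_{\omega,\omega'}\ \sum_{t,t'\in\TTT_j}\ \sum_{m,m'}
|Y_t(m)Y_{t'}(m')|,
\]
where $m\in\Lambda_\omega$ and $m'\in\Lambda_{\omega'}$ are primitive,
and $m'\ne\pm m$ if $\omega=\omega'$.

Each innermost sum has expectation $O(\sigma^{-2})$ on $\GGG$. If
$\omega\ne\omega'$, or if $t,t'$ are not close, this follows from
\eqref{eq:pair} or Lemma~\ref{lem:far}, applied to $|Y_t|^\flat$ and
$|Y_{t'}|^\flat$. Otherwise, the sum multiplied by
$\chi(a_t\Lambda_\omega)$ is a function of $a_t\Lambda_\omega$ of norm
$e^{O(\sqrt R)}$, and we use Proposition~\ref{prop:equi} and
\eqref{eq:rogers}. Off $\GGG$, the left side contributes $O(R^{-2d})$
to the expectation, by Cauchy--Schwarz, Proposition~\ref{prop:equi},
and \eqref{eq:flatmean}. So the left side has $L^1$-norm
$O(\ell^2/K^2)$. By Lemma~\ref{lem:avg}(2) and \eqref{eq:flatmean}, the
claim \eqref{eq:slab} is now reduced to
\begin{equation}\label{eq:integral}
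\frac1{2\zeta(d)I}\int(e^{i\xi Z}-1)\,dm=-|\xi|\,v(\TTT_j)+O(1/R).
\end{equation}

Changing the sign of one coordinate changes the sign of $Z$, so we may
replace $e^{i\xi Z}$ by $\cos\xi Z$. Let $\theta$ be the projection of
$(\log|m_i|)_i$ to the hyperplane of $\Pi$. The map
$m\mapsto(\theta,\rho)$ takes $dm/I$ to $2^{d-1}d\theta\,d\rho$. We
always have $Z\ll1/\sigma|\rho|$, and $Z=0$ unless $\theta$ is within
$O(1)$ of the region of $\TTT_j$. Hence the ranges where
$|\rho|<R^{-2d}$, where $|\rho|>1$, or where $\theta$ is within $O(1)$
of the boundary of that region contribute $O(1/R)$. In the remaining
range
\[
|\xi Z|=\frac{b}{|\rho|}\bigl(1+O(R^{-2})\bigr),\qquad
b=\frac{2\zeta(d)|\xi|}{(2\pi)^d\sigma}.
\]
Since $\int_\RR(1-\cos(b/\rho))\,d\rho=\pi b$, the left side of
\eqref{eq:integral} is
\[
-\frac{2^{d-1}}{2\zeta(d)}\,\pi b\,v(\TTT_j)\Vol\Pi+O(1/R).
\]
By the definition of $\sigma$, this proves \eqref{eq:integral}, and
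hence \eqref{eq:slab}.

\subsection{}
We now prove \eqref{eq:goal}. If $t\in\TTT_k$ with $k>j\ge1$, then
$t_1-t_2\ge jR/K+R/K^2$. By Lemma~\ref{lem:avg}(1), $f_k$ changes
negligibly under the shifts that occur in $A_j$. Moreover $1_{\SSS}$ is
invariant, and $J_{12}=J_{12}A_j$. Applying \eqref{eq:slab} for
$j=1,2,\dots$ in turn, we find that $f_+=\prod_{j\ge1}f_j$ satisfies
\[
J_{12}(1_{\SSS}f_+)=1_{\SSS}\exp\Bigl(-\sum_{j\ge1}v(\TTT_j)
\sum_\omega|\xi_\omega|\Bigr),
\]
up to a small error in $L^1$. The same argument applies to $J_{21}$ and
$f_-=\prod_{j\le0}f_j$. If $\TTT\ne\TTT^0$, one of the two products is
empty, and we take expectations. If $\TTT=\TTT^0$, then
Lemma~\ref{lem:avg}(1) shows that \eqref{eq:halves} applies to
$1_{\SSS}f_+$ and $f_-$. This proves \eqref{eq:goal} and
Proposition~\ref{prop:main}. \qed

\subsection{}
The distribution relation
\begin{equation}\label{eq:distrib}
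\sum_{j\bmod k}\saw{(y+j)/k}=\saw{y}
\end{equation}
gives $D(k\Lambda)=D(\Lambda)$. In Theorem~\ref{thm:dedekind} we may
therefore assume $N_1=1$, so that $N_d\ge I^{1/d}$. The theorem is then
the case $r=Q=1$ of Proposition~\ref{prop:main}.

For Corollary~\ref{cor:classical}, first let $a$ be a uniform primitive
vector of $(\ZZ/N\ZZ)^d$. The lattices $\{m:a\cdot m\equiv0\bmod N\}$
and $\ZZ a+N\ZZ^d$ are uniform in the orbits $(1,\dots,1,N)$ and
$(1,N,\dots,N)$, both of which have $\sigma=\kappa_d(\log N)^{d-1}$.
When the $a_i$ are units, the values of $D$ on these lattices are, up
to a fixed sign, the two sums in the corollary. For the second, use
$\saw{j/N}=\frac i{2N}\sum_{k=1}^{N-1}\cot(\pi k/N)e(jk/N)$.

Let $Q$ be the product of the primes $p\mid N$ with $p\le R/K^4$, and
let $\SSS$ be the event that all $a_i$ are prime to $Q$. Then
$\PP(\SSS)\gg\ell^{-d}$, and Proposition~\ref{prop:main} applies. Given
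$\SSS$, the probability that some $a_i$ is not a unit is
\[
\ll\sum_{R/K^4<p\le R}\frac1p+\frac{\#\{p:p\mid N\}}{R}=o(1),
\]
by Mertens' theorem. This proves the corollary. \qed

\section{Ehrhart coefficients and Dedekind sums}\label{s:faces}

\subsection{}
In this section $P$ is simple, $N\to\infty$ subject to
\S\ref{ss:typical}(ii), and $M$ is uniform among the superlattices of
coindex $N$. Write the exponent of the group $L^*/M^*$ as $N/a(M)$.

\begin{lemma}\label{lem:random}
\begin{enumerate}
\item The integer $a(M)$ is bounded in probability.
\item Given the isomorphism class of $L^*/M^*$, a vector $m\in L^*$
lies in $M^*$ with probability $O(a(M)\gcd(m,N)/N)$.
\item With probability tending to one, a fixed primitive $m\in L^*$ has
order at least $N/(a(M)\log\log N)$ in $L^*/M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of sublattices of $\ZZ_p^n$ with quotient
$\bigoplus\ZZ/p^{\lambda_i}\ZZ$, where
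$\lambda_1\ge\dots\ge\lambda_n$, is $p^{\sum(n+1-2i)\lambda_i}$ up to
bounded factors \cite[V.2]{macdonald}. Comparing with the cyclic case,
this type has probability $O(p^{-2\sum(i-1)\lambda_i})$. Hence
$\EE\,a(M)^{1/2}\le\prod_p(1+O(p^{-3/2}))$, which gives (1).

For (2), put $e=\gcd(m,N)$. The conditional law of $M^*$ is invariant
under $\GL_n(\ZZ/N\ZZ)$, and the orbit of $m$ fills a proportion at
least $1/\zeta(n)$ of $eL^*/NL^*$. The proportion of this group that
lies in $M^*$ is $1/|e(L^*/M^*)|\le a(M)e/N$.

By (2), the order of a primitive $m$ equals $N/(a(M)e)$ with
probability $O(1/e)$. Summing over the divisors $e>\log\log N$ of $N$
gives (3).
\end{proof}

\subsection{}\label{ss:transverse}
Let $f$ be a face of even codimension $d$, with $0<d<n$, and let $V_f$
be the linear space parallel to it. Write $\bar L,\bar M$ for the
images of $L,M$ in $V/V_f$. The tangent cone of $P$ along $f$ projects
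to a simplicial cone, and we take as a basis the primitive vectors of
$\bar L$ on its edges. Then $\ZZ^d\subset\bar L\subset\bar M$. Put
\[
\Lambda_0=\bar L^*,\qquad\Lambda_f(M)=\bar M^*=M^*\cap\Lambda_0,
\qquad D_f(M)=D(\Lambda_f(M)).
\]
The law of $M^*$ is invariant under all local automorphisms of $L^*$.
So, given its elementary divisors relative to $\Lambda_0$, the lattice
$\Lambda_f(M)$ is uniform. The group $\Lambda_0/\Lambda_f(M)$ embeds in
$L^*/M^*$. By Lemma~\ref{lem:random}, with probability tending to one,
\begin{equation}\label{eq:type}
N/\log N\le N_d\le N_1\cdots N_d\le N.
\end{equation}
In this case \S\ref{ss:setup} applies, with $R\sim\log N$ and
$\sigma\sim\kappa_d(\log N)^{d-1}$.

\begin{proposition}\label{prop:faces}
Let $d$ be even, with $0<d<n$. Then, in probability,
\[
c_{n-d}(P_M)=\sum_{\dim f=n-d}\Vol(f_M)\,D_f(M)+o\bigl((\log N)^{d-1}\bigr).
\]
\end{proposition}

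\begin{proof}
At a vertex $v$, let $w_1,\dots,w_n\in L$ be the primitive edge
vectors, let $L_v$ be the lattice they span, and write $y=\sum y_iw_i$.
Fix a generic linear form $\xi$, and put $\xi_i=\xi(w_i)$. Brion's
formula \cite{brion} states that
\[
\sum_{y\in tP\cap M}e^{\xi(y)}=\sum_ve^{t\xi(v)}\sum_{y\in M/L_v}
\prod_i\frac{e^{\{y_i\}\xi_i}}{1-e^{\xi_i}}.
\]
Put $l=n-d$, and let $B_k$ be the Bernoulli polynomials. Taking the
terms of degree zero in $\xi$ gives
\begin{equation}\label{eq:brion}
c_l(P_M)=(-1)^n\sum_v\frac{\xi(v)^l}{l!}
\sum_{k_1+\dots+k_n=d}\ \prod_i\frac{\xi_i^{k_i-1}}{k_i!}
\sum_{y\in M/L_v}\prod_iB_{k_i}(\{y_i\}).
\end{equation}

First replace each $B_1(\{y_i\})$ by $\saw{y_i}$. This affects only the
$y$ with some $y_i\in\ZZ$. For a given $i$ their number is
$O(N/N')$, where $N'$ is the order in $L^*/M^*$ of the primitive normal
to the facet at $v$ that does not contain the edge $w_i$. By
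Lemma~\ref{lem:random}, this is $o(\log N)$ in probability.

Next suppose that some $k_i\ge2$. For $k\ge2$, the Fourier coefficients
of $B_k(\{y\})$ are $O(|m|^{-k})$, with $m\ne0$. On the finitely many
values that $y_i$ takes, $\saw{y_i}$ has a finite Fourier expansion
with coefficients $O(1/|m|)$, where $0<|m|\ll N$. So the sum over $y$
is
\[
\ll N\sum_{m\in M^*}\ \prod_{k_i>0}|m_i|^{-k_i},
\]
where $m_i\ne0$ exactly when $k_i>0$, and $|m_i|\ll N$ when $k_i=1$. At
most $d-2$ of the $k_i$ equal $1$. By Lemma~\ref{lem:random}(2), the
conditional expectation is
\[
\ll a(M)\sum_{e\mid N}e^{1-d}(\log N)^{d-2}
\ll a(M)(\log N)^{d-2}\log\log N .
\]

In the remaining terms all $k_i\le1$, and the $w_i$ with $k_i=0$ span a
face $f$ of dimension $l$ at $v$. By \eqref{eq:distrib}, the sum over
$y$ equals $[M\cap V_f:L_v\cap V_f]\,D_f(M)$. On the other hand, the
leading coefficient in Brion's formula for $f$ is
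\[
\Vol(f_M)=(-1)^l\sum_{v\in f}\frac{\xi(v)^l}{l!}\,
\frac{[M\cap V_f:L_v\cap V_f]}{\prod_{w_i\in V_f}\xi_i}.
\]
Since $n-l$ is even, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ehrhart}}\label{s:ehr}

\subsection{}
Let $P$ be generic and $N$ typical, and choose $p$ as in
\S\ref{ss:typical}(i). We can write $M=M'+\ZZ x/p$, where $M'$ is
uniform of coindex $N/p$ and $x$ is an independent uniform nonzero
element of $L/pL$. We also allow $x=0$, which changes probabilities by
$O(1/p)$.

List the faces of even codimension $0<d<n$ as $f_1,\dots,f_q$, in order
of nondecreasing dimension. If $f_a$ has codimension $d$, put
\[
X_a(M',x)=\frac{D_{f_a}(M)}{\kappa_d(\log N)^{d-1}} .
\]

\begin{proposition}\label{prop:indep}
For fixed real $\xi_a$, and uniformly over functions $\phi$ of $M'$
with $|\phi|\le1$,
\[
\EE\,\phi\prod_ae^{i\xi_aX_a}=(\EE\,\phi)\prod_ae^{-|\xi_a|}+o(1).
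\]
\end{proposition}

\begin{proof}
Fix $a$, and put $f=f_a$ and $\Phi=e^{i\xi_aX_a}-e^{-|\xi_a|}$. By
telescoping, it is enough to prove
\begin{equation}\label{eq:tele}
\EE\,\phi\,\Phi\prod_{b>a}e^{i\xi_bX_b}=o(1).
\end{equation}
Since $P$ is generic, $V_{f_b}\not\subset V_f$ for $b>a$. Choose a
vector in $L\cap V_{f_b}$ outside $V_f$; then $X_b$ is unchanged when
$x$ is translated by it. Call these vectors $v_1,\dots,v_s$. If $a=q$,
take $s=1$ and any $v_1\in L\smallsetminus V_f$.

Apply the Cauchy--Schwarz inequality $s$ times, once along each $v_j$,
as for the Gowers box norms. The $j$th step removes the factor that is
invariant under $v_j$. We find that the $2^s$th power of the absolute
value of the left side of \eqref{eq:tele} is at most
\begin{equation}\label{eq:box}
\EE\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}\Phi(M',x_\omega),
\qquad x_\omega=x+\sum_j\omega_jh_jv_j .
\end{equation}
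Here the $h_j$ are independent and uniform in $\FF_p$, and $\mathcal C$
is complex conjugation. Thus it suffices to show that the $2^s$
variables $X_a(M',x_\omega)$ converge to independent standard Cauchy
variables. We deduce this from Proposition~\ref{prop:main}.

Let $\bar x_\omega$ be the image of $x_\omega$ in $\bar L/p\bar L$. It
is uniform. For large $p$ the images of the $v_j$ are nonzero. So for
$\omega\ne\omega'$ the difference $\bar x_\omega-\bar x_{\omega'}$ is
independent of $\bar x_\omega$ and vanishes with probability at most
$1/p$. Hence the $\bar x_\omega$ are nonzero and pairwise
nonproportional outside an event of probability $O(1/p)$, which is
negligible. If some $\bar x_\omega$ is zero, replace it by an
independent uniform nonzero vector. The lattices whose Dedekind sums
occur in \eqref{eq:box} are then
\[
\Lambda_\omega=\{m\in\Lambda':\langle m,\bar x_\omega\rangle\equiv0
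\bmod p\},\qquad\Lambda'=\Lambda_f(M').
\]
Condition on the elementary divisors of $\Lambda'$. Each
$\Lambda_\omega$ is now uniform in one and the same set $\LLL$, and we
may assume \eqref{eq:type}. The tuple is $Q$-invariant for $Q=pQ_0$,
since $u_{ij}(Q)$ permutes the possible $\Lambda'$ and acts trivially
on $\Lambda_0/p\Lambda_0$. Also $\log Q\ll\sqrt R$.

It remains to verify \eqref{eq:pair}. Consider triples
$(\Delta',\Delta_1,\Delta_2)$ up to scaling, where $\Delta_1,\Delta_2$
are distinct sublattices of index $p$ in a lattice $\Delta'$. They form
a space $G/\Gamma'$, mapping to $X$ by $\Delta_1$, where $\Gamma'$ is a
congruence subgroup of index at most $p^{2d}$. The triple
$z=(\Lambda',\Lambda_\omega,\Lambda_{\omega'})$ is a $Q$-invariant
point of this space. On the negligible event where
$\Lambda_\omega=\Lambda_{\omega'}$, we take for $z$ a uniform point
over $\Lambda_\omega$.

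Put $F''=F'\circ a_{t'-t}$. As $t,t'$ are close, the function
$F(\Delta_1)F''(\Delta_2)$ has norm $e^{O(\sqrt R)}$. By
Proposition~\ref{prop:equi}, the expectation in \eqref{eq:pair} differs
negligibly from the integral of this function, which is
\[
\int_X(T_pF)(T_pF'')+O(R^{O(1)}/p).
\]
Here $T_p$ averages over the sublattices of index $p$. On functions of
mean zero in $L^2(X)$ it has norm $O(p^{-c})$ \cite{cou}, and this is
negligible because $p\ge\exp((\log\log N)^2)$. So the integral is
$\int F\int F'$ up to a negligible error, as required.
\end{proof}

\subsection{}
To finish, note that $\Vol(f_M)=\Vol(f_{M'})$ unless $x$ lies in the
reduction of $L\cap V_f$ modulo $p$, an event of probability $O(1/p)$.
Also $\Vol_l(P_M)\ge\Vol_l(P)$. By Proposition~\ref{prop:faces}, the
variable in Theorem~\ref{thm:ehrhart} therefore equals
\[
\sum_{\dim f_a=n-d}\frac{\Vol((f_a)_{M'})}{\Vol_{n-d}(P_{M'})}\,X_a+o(1)
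\]
in probability. The weights are functions of $M'$, and for each $d$
they are nonnegative with sum one. Any sequence of $N$ has a
subsequence along which their joint law converges. By
Proposition~\ref{prop:indep}, along this subsequence the $X_a$ converge
to standard Cauchy variables that are independent of each other and of
the weights. A convex combination of independent standard Cauchy
variables is standard Cauchy, and different values of $d$ involve
disjoint sets of faces. This completes the proof of
Theorem~\ref{thm:ehrhart}. \qed

\end{document}
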